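# Extremal elements of admissible sets, by two reflections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Haines's theorem, conjectured by Pappas, Rapoport and Smithling, on the extremal elements of the $\{\mu\}$-admissible set of a non-split group. It rests on one inequality in the Bruhat order, obtained by reflecting an alcove in two parallel walls. We also reprove Haines's duality for folded root systems without classification, and his description of the Bruhat–Tits, Knop and Macdonald root systems without Tits's tables.

## 1. Main results

Let $F$ be a nonarchimedean local field, $\breve F$ its completed maximal unramified extension, $I$ the inertia group and $\tau$ a Frobenius element. Let $G$ be a connected reductive group over $\breve F$, and $T$ the centralizer of a maximal split torus. Write $\Phi$ and $W$ for the absolute roots and Weyl group, and $\breve W=W^I$ for the relative Weyl group. Put $X=X_*(T)$, and denote the map $X\to X_I$ by $\lambda\mapsto\bar\lambda$. The Iwahori–Weyl group $\widetilde W=X_I\rtimes\breve W$ has a Bruhat order, which we restrict to $X_I$ through $\nu\mapsto t_\nu$.

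Fix a $W$-orbit $\{\mu\}\subset X$. Each $\breve F$-rational Borel subgroup $B\supset T$ determines a dominant element $\mu_B\in\{\mu\}$. It also determines an order on $X$: $\lambda\preceq\eta$ if $\eta-\lambda$ is a sum of $B$-positive coroots. Set
$$
\Lambda_{\{\mu\}}=\{\bar\mu_B\}_B,\qquad
\mathcal Wt(\mu)=\{\lambda\in X : w\lambda\preceq\mu_B\text{ for all }w\in W\}.
$$
The set $\mathcal Wt(\mu)$ is finite and contains $\{\mu\}$. It is independent of $B$, because the choices of $B$ are $W$-conjugate.

Our main purpose is to prove the following theorem [H, Thms. C and 4.2], which contains [PRS, Conj. 4.22]. We keep the lettering of [H].

**Theorem C.** *The maximal elements of $\overline{\mathcal Wt(\mu)}\subset X_I$ for the Bruhat order are exactly the elements of $\Lambda_{\{\mu\}}$. The same therefore holds for the image of $\{\mu\}$, and for*
$$\mathrm{Adm}(\{\mu\})=\{x\in\widetilde W: x\le t_{\bar\mu'}\text{ for some }\mu'\in\{\mu\}\}.$$

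No assumption is made on ramification, on the characteristic, or on torsion in $X_I$. The key point is that $t_\nu<t_{\nu+a^\vee}$ whenever $\langle a,\nu\rangle\ge0$, wherever the base alcove lies. So we may choose $B$ to suit $\nu$, and a weight that is not highest for $B$ is then visibly not maximal.

The first two theorems of [H] also have short proofs. Their notation is recalled in §§4–5.

**Theorem A.** *Let a finite group $I$ act on a reduced based root system $\Phi\supset\Delta$. As based root systems, $\mathrm{res}_I(\Phi^\vee)$ is dual to $N'_I(\Phi)$, and $\mathrm{res}'_I(\Phi^\vee)$ is dual to $N_I(\Phi)$.*

**Theorem B.** *If $G$ is quasi-split over $F$, its échelonnage systems $\breve\Sigma$ and $\Sigma_0$, its Knop system $\widetilde\Sigma_0$ and its Macdonald system $\Sigma_1$ are*
$$
\breve\Sigma=N'_I(\Phi),\quad
\Sigma_0=\mathrm{res}'_\tau(\breve\Sigma),\quad
\widetilde\Sigma_0=\mathrm{res}_\tau(\breve\Sigma),\quad
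\Sigma_1=\Sigma_0\cup\widetilde\Sigma_0 .
$$

In §2 we recall the standard structure of $\widetilde W$. The whole proof of Theorem C is in §3.2 and is independent of the later sections. Theorem A is proved in §4 and Theorem B in §5. In §6 we recall how Haines deduces his Theorem D from Theorem B; we claim no simplification of that deduction. No result of [H] is used as an input.

## 2. General notation

Root systems need not span their ambient spaces. Inner products are chosen invariant under the Weyl group and the automorphisms in play, and are used to identify linear forms with vectors. Thus $v^\vee=2v/(v|v)$.

A special vertex $o$ identifies the apartment with $E=X_I\otimes\mathbb R=(X\otimes\mathbb R)^I$, on which $t_\nu$ acts as translation by $\nu$. Fix any base alcove $\mathfrak A$. We use three standard facts.

**(S1)** The group $G$ is quasi-split over $\breve F$, and its relative roots are the restrictions $\alpha|_E$ for $\alpha\in\Phi$. The rational Borel subgroups $B\supset T$ correspond to the Weyl chambers in $E$, the $B$-positive roots being positive on the chamber of $B$. In particular, $\Lambda_{\{\mu\}}$ is a single $\breve W$-orbit. See [Sp, Chs. 15–16] and [Rap, §§2–3].

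**(S2)** The walls in $E$ are the hyperplanes $a=k$, where $k\in\mathbb Z$ and $a$ runs over a reduced root system $\breve\Sigma$. Its roots agree with the relative roots up to positive scalars, and take integer values on $X_I$. The image of $\mathbb Z\Phi^\vee$ in $X_I$ maps isomorphically onto $\mathbb Z\breve\Sigma^\vee\subset E$. This embeds $W_{\rm aff}=\mathbb Z\breve\Sigma^\vee\rtimes\breve W$ in $\widetilde W$, and $\widetilde W=W_{\rm aff}\rtimes\mathrm{Stab}(\mathfrak A)$. See [HR, Prop. 13, Lemmas 14–15].

**(S3)** The length $\ell(x)$ counts the walls separating $\mathfrak A$ from $x\mathfrak A$, and is strictly increasing for the Bruhat order. That order is generated by the relations $x<rx$, where $r\in W_{\rm aff}$ is the reflection in a wall having $\mathfrak A$ and $x\mathfrak A$ on the same side. See [Hu2, §§4.5, 5.7, 5.9].

Counting walls gives $\ell(t_\nu)=\frac12\sum_{a\in\breve\Sigma}|\langle a,\nu\rangle|$. Hence all elements of $\Lambda_{\{\mu\}}$ have the same length.

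## 3. Extremal elements in admissible sets

### 3.1. Earlier approaches

For tamely ramified groups over function fields, the conjecture follows from the geometry of local models, by Richarz [Ri2, Rem. 3.13] and Zhu [Zhu]. The only general proof we know is Haines's [H, §4.3]. It has three stages:

1. The dominance order is transported from $X$ to $X_I$.
2. One invokes the theorem that dominance implies the Bruhat relation between dominant translations.
3. A lemma on length-preserving conjugation carries the resulting inequality to the other chambers.

The proof below needs neither the theorem of stage 2 nor the lemma of stage 3, and it never introduces the dominance order on $X_I$. Of stage 1 it keeps only the observation (3.2).

Writing $t_{a^\vee}$ as a product of two reflections is a familiar device. Kottwitz and Haines used it to prove Lemma 3.1 when both coweights and the base alcove are dominant [Rap, Lemma 3.8]. See also [HH, §4], and [Kn, Lemma 4.1] for an analogue on cosets of the finite Weyl group. The saving here comes from dropping the dominance hypotheses and letting $B$ vary.

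### 3.2. Proof of Theorem C

**Lemma 3.1.** *If $\nu\in X_I$ and $a\in\breve\Sigma$ satisfy $\langle a,\nu\rangle\ge0$, then $t_\nu<t_{\nu+a^\vee}$.*

*Proof.* Let $\mathfrak A$ lie in the strip $k-1<a<k$, and put $c=k+\langle a,\nu\rangle\ge k$. Let $r$ and $r'$ be the reflections in the walls $a=c$ and $a=c+1$. The alcove $t_\nu\mathfrak A$ lies in $c-1<a<c$, so it is on the same side of the first wall as $\mathfrak A$. The alcove $rt_\nu\mathfrak A$ lies in $c<a<c+1$, so it is on the same side of the second wall as $\mathfrak A$. By (S3),
$$t_\nu<rt_\nu<r'rt_\nu=t_{\nu+a^\vee}.\qquad\square$$

The next lemma is the textbook fact that any weight of an irreducible representation, other than the highest, can be raised. We include a direct proof, adapted from [Hu1, §13.4].

**Lemma 3.2.** *If $\lambda\in\mathcal Wt(\mu)$ and $\lambda\ne\mu_B$, then $\lambda+\alpha^\vee\in\mathcal Wt(\mu)$ for some $B$-simple root $\alpha$.*

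*Proof.* For $\eta\in\mathcal Wt(\mu)$ and $\beta\in\Phi$, we have
$$\langle\beta,\eta\rangle>0\ \Longrightarrow\ \eta-\beta^\vee\in\mathcal Wt(\mu).\tag{3.1}$$
Indeed, $w(\eta-\beta^\vee)\preceq w\eta$ if $w\beta>0$, and $w(\eta-\beta^\vee)\preceq ws_\beta\eta$ if $w\beta<0$.

Since $\mu_B\succ\lambda$, we may choose $\eta\in\mathcal Wt(\mu)$ minimal with $\eta\succ\lambda$. As $(\eta-\lambda\,|\,\eta-\lambda)>0$, some simple coroot $\alpha^\vee$ occurring in $\eta-\lambda$ has $\langle\alpha,\eta\rangle>\langle\alpha,\lambda\rangle$. If $\langle\alpha,\lambda\rangle<0$, apply (3.1) to $\lambda$ and $-\alpha$. Otherwise (3.1) gives $\eta-\alpha^\vee\in\mathcal Wt(\mu)$, and minimality forces $\eta-\alpha^\vee=\lambda$. $\square$

*Proof of Theorem C.* Given $\alpha\in\Phi$, let $a\in\breve\Sigma$ be the root positively proportional to $\alpha|_E$. Then
$$\overline{\alpha^\vee}=m\,a^\vee\quad\text{in }X_I,\text{ for some integer }m\ge1.\tag{3.2}$$
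Indeed, the map $X\otimes\mathbb R\to E$ and the restriction of linear forms to $E$ are both given by orthogonal projection. So (3.2) holds in $E$ for a real $m>0$. By (S2), and because $a^\vee$ belongs to a basis of $\mathbb Z\breve\Sigma^\vee$, the number $m$ is an integer and the equality holds in $X_I$.

Now let $\nu=\bar\lambda$ be maximal in $\overline{\mathcal Wt(\mu)}$, with $\lambda\in\mathcal Wt(\mu)$. Choose $B$ whose closed chamber contains the image of $\nu$. Suppose $\lambda\ne\mu_B$, and take $\alpha$ as in Lemma 3.2. The corresponding root $a$ has $\langle a,\nu\rangle\ge0$, so Lemma 3.1 gives
$$t_\nu<t_{\nu+a^\vee}<\dots<t_{\nu+ma^\vee}=t_{\overline{\lambda+\alpha^\vee}}.$$
This contradicts maximality. Hence $\nu=\bar\mu_B\in\Lambda_{\{\mu\}}$.

By finiteness, every element of $\overline{\mathcal Wt(\mu)}$ lies below an element of $\Lambda_{\{\mu\}}$. Distinct elements of $\Lambda_{\{\mu\}}$ are incomparable, since they have the same length. These two statements give all the assertions of the theorem. $\square$

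## 4. Duality for root systems with automorphisms

In this section $\Phi\supset\Delta$ is any reduced based root system in a space $V$, preserved by a finite group $I$. Let $v\mapsto v^\diamond$ be the $I$-average. It is the orthogonal projection onto $V^I$, and it identifies $V_I$ with $V^I$.

For $\alpha\in\Delta$, put $e_\alpha=1$ if the roots of $I\alpha$ are pairwise orthogonal, and $e_\alpha=2$ otherwise. Define
$$
N_I(\alpha)=\sum_{\beta\in I\alpha}\beta,\quad N'_I(\alpha)=e_\alpha N_I(\alpha),\quad
\mathrm{res}_I(\alpha)=\alpha^\diamond,\quad \mathrm{res}'_I(\alpha)=e_\alpha\alpha^\diamond .
$$
Set $N_I(\Phi)=W^IN_I(\Delta)$, and likewise for the other three operations.

**Lemma 4.1.** *We have $(N_I(\alpha)|\alpha^\vee)=2/e_\alpha$. If $\Phi_\alpha$ is the subsystem with base $I\alpha$, then $(\Phi_\alpha^+)^\diamond=\{\alpha^\diamond,e_\alpha\alpha^\diamond\}$.*

*Proof.* The integer
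$$(N_I(\alpha)|\alpha^\vee)=2+\sum_{\beta\in I\alpha\setminus\{\alpha\}}(\beta|\alpha^\vee)$$
is a positive multiple of $(\alpha^\diamond|\alpha^\diamond)>0$, and the terms of the sum are nonpositive integers. So either all the terms vanish, or one equals $-1$ and the others vanish. As $I$ is transitive on $I\alpha$, the system $\Phi_\alpha$ is a product of copies of $A_1$ in the first case and of $A_2$ in the second. Both claims follow. $\square$

Two proportional vectors with inner product $2$ are dual to each other. The lemma therefore gives
$$\mathrm{res}_I(\alpha^\vee)^\vee=N'_I(\alpha),\qquad \mathrm{res}'_I(\alpha^\vee)^\vee=N_I(\alpha).\tag{4.1}$$
Haines traces these identities to [KS, (1.3.9)]. It remains to check that the four sets are root systems. This is classical (cf. [St, §1]), and we include the argument.

**Lemma 4.2.** *The sets $\mathrm{res}_I(\Phi)$ and $\mathrm{res}'_I(\Phi)$ are reduced root systems with bases $\mathrm{res}_I(\Delta)$ and $\mathrm{res}'_I(\Delta)$ and Weyl group $W^I$. Their union is $\Phi^\diamond$.*

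*Proof.* The longest element $w_\alpha$ of $W(\Phi_\alpha)$ lies in $W^I$. It negates $\alpha^\diamond$ and fixes the vectors of $V^I$ orthogonal to $\alpha^\diamond$, so it acts on $V^I$ as a reflection. Any $w\ne1$ in $W^I$ makes a whole orbit $I\alpha$ negative, and then $ww_\alpha$ is shorter than $w$. Thus the $w_\alpha$ generate $W^I$. This group acts faithfully on $V^I$, which contains the sum of the positive roots.

For $\beta\in\Phi^+$, choose $\alpha\in\Delta$ with $(\beta^\diamond|\alpha^\diamond)>0$. The height of $\beta$ is the coefficient sum of $\beta^\diamond$ in the linearly independent set $\Delta^\diamond$. So either $\beta\in\Phi_\alpha^+$, or $w_\alpha\beta$ is a positive root of smaller height. Since also $w_\alpha\Phi^+_\alpha=-\Phi_\alpha^+$, we get $\Phi=\bigcup_\alpha W^I\Phi_\alpha^+$. Lemma 4.1 now gives the last assertion.

By (4.1) applied to $\Phi^\vee$, the coroots of both sets lie in $(\mathbb Z\Phi^\vee)^I$, which pairs integrally with $\Phi^\diamond$. Hence both sets are root systems. Their elements arise from the proposed bases by simple reflections, so they are integer combinations of these bases. The coefficients have one sign, since this holds in $\Phi^\diamond$. Finally, if $\gamma$ and $c\gamma$ lie in the same system, conjugating $\gamma$ into the base shows $c\in\mathbb Z$. By symmetry $c=\pm1$. $\square$

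*Proof of Theorem A.* Apply Lemma 4.2 to $\Phi^\vee$, and take $W^I$-orbits in (4.1). $\square$

## 5. Bruhat–Tits, Knop and Macdonald root systems

We now prove Theorem B. In [H, §6.3] the Knop system is identified by going through Tits's tables. Here the count (5.1) replaces that step.

### 5.1. The échelonnage root systems

We first identify $\breve\Sigma$ by comparing lattices, as Haines does. As $\alpha$ runs over $\Delta/I$, the root $a$ in (3.2) runs once over the simple roots of $\breve\Sigma$. The elements $\overline{\alpha^\vee}$ generate $\mathbb Z\breve\Sigma^\vee$ by (S2), so each $m$ equals $1$. Thus $\breve\Sigma^\vee=\mathrm{res}_I(\Phi^\vee)$, and Theorem A gives $\breve\Sigma=N'_I(\Phi)$.

From now on $G$ is quasi-split over $F$, with $T$ and $B$ defined over $F$. As in [H, §6.2], the special vertex $o$ is fixed by $\tau$, and $\mathfrak A$ is the dominant alcove at $o$. Then $\tau$ acts on the based root system $\breve\Sigma$. Put $W_0=\breve W^\tau$. Let $q$ be the size of the residue field, and $\mathcal I\subset G(F)$ the Iwahori subgroup of $\mathfrak A$. We use two facts about unramified descent.

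**(S4)** The apartment over $F$ is $E^\tau$, with base alcove $\mathfrak A^\tau$. Its walls are the hyperplanes cut out by the walls of $E$ [Ti, 1.10].

**(S5)** The Iwahori–Weyl group over $F$ is $\widetilde W^\tau$, and $|\mathcal Iw\mathcal I/\mathcal I|=q^{\ell(w)}$, where $\ell$ is the length in $\widetilde W$ [Ri1, Lemma 1.6, Prop. 1.11].

The system $\Sigma_0$ is the reduced root system for which the walls of $E^\tau$ are the hyperplanes $a=k$, with $a\in\Sigma_0$ and $k\in\mathbb Z$. Let $R$ be the set of restrictions to $E^\tau$ of the roots in $\breve\Sigma$. By Lemma 4.2,
$$R=\mathrm{res}'_\tau(\breve\Sigma)\cup\mathrm{res}_\tau(\breve\Sigma).$$
So every element of $R$ is $a$ or $a/2$ for some $a\in\mathrm{res}'_\tau(\breve\Sigma)$. The hyperplane $a/2=k$ is the hyperplane $a=2k$. Hence (S4) gives $\Sigma_0=\mathrm{res}'_\tau(\breve\Sigma)$.

### 5.2. The parameters

Let $n(c)$ be the number of roots of $\breve\Sigma$ that restrict to $c$. For a wall $H$ of $E^\tau$, let $d(H)$ be the number of walls of $E$ that cut out $H$.

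Let $a\in\Sigma_0$. A wall cutting out $\{a=k\}$ is uniquely of the form $\{b=j\}$, where $b\in\breve\Sigma$, $j\in\mathbb Z$, and $(b|_{E^\tau},j)$ equals $(a,k)$ or $(a/2,k/2)$. Therefore
$$
d(\{a=k\})=\begin{cases}n(a)+n(a/2),&k\text{ even},\\ n(a),&k\text{ odd}.\end{cases}\tag{5.1}
$$

Let $s$ be the reflection in a wall $H$ of $\mathfrak A^\tau$. Its Hecke parameter is defined by $q^{L(s)}=|\mathcal Is\mathcal I/\mathcal I|$. A wall of $E$ separates $\mathfrak A$ from $s\mathfrak A$ exactly when it separates $\mathfrak A^\tau$ from $s\mathfrak A^\tau$, that is, when it cuts out $H$. By (S5),
$$L(s)=d(H).\tag{5.2}$$

### 5.3. The Macdonald root system

To an affine root $\psi\in\Sigma_0+\mathbb Z$, Macdonald attaches the index $q_{\psi+1}=[U_\psi:U_{\psi+1}]$ of consecutive affine root subgroups. It is invariant under the affine Weyl group, and it equals $q^{L(s)}$ when $\psi$ is simple with reflection $s$ [Mac, §§2–3]. By definition,
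$$\Sigma_1=\Sigma_0\cup\{a/2: a\in\Sigma_0,\ q_{a+1}\ne q_a\}.$$

Every affine root is conjugate to a simple one, and $d$ is invariant under $\widetilde W^\tau$. So (5.2) gives $q_{\psi+1}=q^{d(\{\psi=0\})}$ for all $\psi$. By (5.1), $q_{a+1}/q_a=q^{n(a/2)}$. Hence $\Sigma_1=R$.

### 5.4. The Knop root system

A simple root $a\in\Sigma_0$ is *special* if it is the long simple root of a component of type $C_r$ (where $C_1=A_1$), and $L(s_a)\ne L(s_0)$ for the affine simple reflection $s_0$ of that component. Halving the special simple roots gives the base of $\widetilde\Sigma_0$ [Kn, §§3–4]. We claim that $a$ is special if and only if $a/2\in R$.

Suppose first that $a$ is the long simple root of a component $C_r$. The highest root of that component is then $W_0$-conjugate to $a$. So (5.1) and (5.2) give
$$L(s_a)=n(a)+n(a/2),\qquad L(s_0)=n(a).\tag{5.3}$$
This proves the claim for such $a$.

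It remains to show that any simple $a$ with $a/2\in R$ is of this form. By Theorem A, $\Sigma_0^\vee\subset\mathbb Z\breve\Sigma^\vee$, so $a/2$ pairs integrally with $\Sigma_0^\vee$. Thus every bond at $a$ in the Dynkin diagram is double, with $a$ the longer root. A connected diagram has at most one multiple bond. So $a$ is isolated, or is a long end node attached by a double bond, as required.

Write $a=\mathrm{res}'_\tau(b)$ with $b\in\breve\Sigma$ simple. Elements of $R$ are integer combinations of restricted simple roots, so $a/2\in R$ exactly when $e_b=2$. Halving the special roots therefore replaces each $\mathrm{res}'_\tau(b)$ by $\mathrm{res}_\tau(b)$. Hence $\widetilde\Sigma_0=\mathrm{res}_\tau(\breve\Sigma)$, and Theorem B is proved. $\square$

## 6. The geometric basis

Let $J\subset G(F)$ be a parahoric subgroup, and put $Y=(X_I)^\tau$. For dominant $\lambda\in Y$, let $w_\lambda$ be the longest element of $W_0t_\lambda W_0$. Let $V_\lambda$ be the irreducible $\widehat G^I$-module of highest weight $\lambda$, with the action of $\tau$ that fixes the highest weight line.

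The Bernstein isomorphism identifies $\mathbb C[Y]^{W_0}$ with the center $\mathcal Z(G(F),J)$ of the Hecke algebra. It sends $f$ to the unique element acting by $f(s(\pi))$ on $\pi^J$ for every irreducible smooth $\pi$ with $\pi^J\neq0$, where $s(\pi)$ is the Satake parameter [H14, §11], [H15]. Let $z_{\nu,J}$ be the image of the orbit sum of $\nu$.

**Theorem D.** *The center has a basis $\{C_{\lambda,J}\}$, indexed by dominant $\lambda\in Y$, characterized by the property that $C_{\lambda,J}$ acts on each $\pi^J$ by $\mathrm{tr}(s(\pi)\rtimes\tau\,|\,V_\lambda)$. Moreover,*
$$C_{\lambda,J}=\sum_\nu P_{w_\nu,w_\lambda}(1)\,z_{\nu,J}.$$
*Here $\nu$ runs over the dominant $\tau$-fixed weights of $V_\lambda$, and $P$ denotes the Kazhdan–Lusztig polynomials for the parameters $L$.*

*Proof (following [H, §7]).* The trace is the value at $s(\pi)$ of
$$\chi_\lambda=\sum_{\nu\in Y}\mathrm{tr}(\tau\,|\,V_\lambda(\nu))\,e^\nu .$$
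By [H15, §§4–5], $\widehat G^I=Z(\widehat G)^I\,\widehat G^{I,\circ}$, and $\widehat G^{I,\circ}$ is reductive with a $\tau$-stable pinning and root system $\mathrm{res}_I(\Phi^\vee)=\breve\Sigma^\vee$. So $V_\lambda$ is irreducible, with the same weight spaces, for the simply connected cover of the derived group of $\widehat G^{I,\circ}$.

Jantzen's formula [Jan, Satz 9] then says that $\chi_\lambda$ is the Weyl character of highest weight $\lambda$ for the root system $N'_\tau(\breve\Sigma^\vee)$. By Theorems A and B, this system is $\widetilde\Sigma_0^\vee$. Weyl characters are unitriangular in the orbit sums, so their images $C_{\lambda,J}$ form a basis.

Knop's theorem [Kn, Cor. 6.4] says that for dominant $\nu$, the coefficient of $e^\nu$ in this Weyl character is $P_{w_\nu,w_\lambda}(1)$. It applies when $L>0$ and $L(s_0)<L(s_a)$ for special $a$, and these conditions hold by (5.2) and (5.3). Torsion in $Y$ is central of length zero, so it does not affect the polynomials. $\square$
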